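\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{{\cal P}}
\newcommand{\TT}{{\cal T}}
\newcommand{\LL}{{\cal L}}
\newcommand{\dg}{{\cal D}(\pp,w)}
\newcommand{\iv}{^{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\zz}{{\bf Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cy}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{Right-angled Artin groups and diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finitely generated right-angled Artin groups are diagram
groups: the defining graph must be the comparability graph of a strict
partial order without crowns, and this is sufficient. We also find a
right-angled Artin group with $15$ generators that embeds into no diagram
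group. This answers two questions of Genevois. The same method proves a
conjecture of E.-K.\,Lee and S.-J.\,Lee about complements of tripods.
\end{abstract}

\section{Introduction}

Right-angled Artin groups have accompanied the theory of diagram groups
almost from its beginning. Guba and Sapir \cite{GS06b} showed that many of
them are diagram groups, and that every countable diagram group embeds into
a split extension of a right-angled Artin group by the R.\,Thompson group
$F$. Crisp, Sageev and Sapir \cite{CSS} used them to find a hyperbolic
surface group inside a diagram group. It has remained unknown how much of
the one class is contained in the other.

We recall the definitions briefly; a full account is in \cite{GS97}. Let
$\pp$ be a semigroup presentation. A derivation of a word $v$ from a word
$u$ can be drawn as a plane labelled graph, with one cell for each
application of a relation. This is a {\em $(u,v)$-diagram}. Its top path
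reads $u$ and its bottom path reads $v$. It is {\em spherical\/} if $u=v$.
Diagrams without cells are called {\em trivial\/} and are denoted by $\ve$.
Placing one diagram below another gives their {\em product}, and placing
them side by side gives their {\em sum}. We identify diagrams that differ by
insertions and deletions of dipoles (pairs of mutually inverse cells, one
directly below the other). The $(w,w)$-diagrams then form the {\em diagram
group\/} $\dg$. Directed $2$-complexes can be used in place of presentations
and give the same class of groups \cite{GS06a}.

Let $\Gamma$ be a finite nonempty simple graph. The {\em right-angled Artin
group\/} $A(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the
relations saying that adjacent vertices commute. Replacing the infinite
cyclic vertex groups by arbitrary groups, one gets a {\em graph product\/}
over $\Gamma$. We write $\bar\Gamma$ for the complement of $\Gamma$.

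It is known that $A(\Gamma)$ is a diagram group if $\Gamma$ is a tree or the
complement of an interval graph (see \cite{Gen25}). It is not a diagram
group if $\Gamma$ is a cycle of odd length at least $5$
\cite[Theorem 30]{GS99}, although in that case it does embed into one
\cite{Gen18}. Genevois \cite[Question 6.11]{Gen25} asks which right-angled
Artin groups are diagram groups, and whether all of them are subgroups of
diagram groups. The second question is also \cite[Question 6.4]{Gen18}. For
{\em symmetric\/} diagram groups, where planarity is dropped, there is no
restriction on $\Gamma$ \cite{BGN}.

We answer both questions. A {\em crown\/} for a binary relation $\rho$ is a
pair of sequences $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$, where $n\ge3$, such
that
$$
x_i\mathrel{\rho}y_j\quad\Longleftrightarrow\quad
j\equiv i\ \mbox{ or }\ j\equiv i+1\pmod n .
$$
Nothing else is required; in particular, an $x_i$ may coincide with a $y_j$.
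Thus a finite relation has no crowns exactly when its $0$--$1$ matrix is
totally balanced. The {\em comparability graph\/} of a strict partial order
joins two elements whenever one is less than the other. Rooted $2$-trees and
their independence graphs are recalled in Section~\ref{s2}.

\begin{thm}
\label{th1}
For a finite graph $\Gamma$, any one of these statements implies the others.
\begin{enumerate}
\item $A(\Gamma)$ is isomorphic to a diagram group.
\item $\Gamma$ is the comparability graph of a strict partial order that has
no crowns.
\item $\Gamma$ is an induced subgraph of the independence graph of a rooted
$2$-tree.
\item Every graph product of diagram groups over $\Gamma$ is a diagram group.
\end{enumerate}
\end{thm}

The implication $3\Rightarrow4$ is due to Guba and Sapir
\cite[Theorem 2.4]{GS06b}. They announced a converse there without proof,
and we do not know of a published one. The implication $4\Rightarrow1$ holds
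because $\zz$ is a diagram group. We prove $1\Rightarrow2\Rightarrow3$.

Along an induced cycle of length at least $4$ in a comparability graph, the
order alternates. So such a cycle is even, and it gives a crown unless its
length is $4$. On the other hand, if a bipartite graph is oriented from one
side to the other, then every crown is an induced cycle of length at least
$6$. This gives the following.

\begin{cy}
If $\Gamma$ has no triangles, then $A(\Gamma)$ is a diagram group if and only
if all induced cycles of $\Gamma$ have length $4$.
\end{cy}

Now let $T(k,m)$ be the tree made of $k$ paths of length $m$, the {\em legs},
that start at a common vertex.

\begin{thm}
\label{th2}
Let $T$ be $T(7,2)$ or $T(3,15)$. Then $A(\bar T)$ does not embed into any
diagram group.
\end{thm}

Kim and Koberda \cite{KK} proved that every $A(\Gamma)$ embeds into
$A(\bar T)$ for some tree $T$. Lee and Lee \cite[Section 1.5]{LL} asked
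whether the tree can always be a path. They showed that the group of the
complement of $T(3,2)$ embeds into $A(\bar P)$ for a path $P$, and
conjectured that this fails for every tripod with sufficiently long legs.
The graph $\bar P$ is the comparability graph of the order $j-i\ge2$ on an
interval of integers, so $A(\bar P)$ is a diagram group. Induced subgraphs
define subgroups. Hence Theorem~\ref{th2} answers their question and proves
their conjecture.

\begin{cy}
If $T$ is a tripod whose legs have length at least $15$, then $A(\bar T)$
does not embed into $A(\bar P)$ for any path $P$.
\end{cy}

Our method comes from the rigidity theorem of Guba and Sapir \cite{GS02} on
copies of $F$ in diagram groups. They decompose commuting elements into
components, use the fact that a conjugating diagram preserves the
left-to-right order of the components, and minimize the number of components.
The left-to-right order also underlies \cite[Theorem 30]{GS99}, and a similar
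betweenness argument appears in \cite[Section 4]{LL}. We combine the orders
for all elements of the group into one partial order. Theorem~\ref{th1} holds
because this order has no crowns. For Theorem~\ref{th2}, we find seven
elements whose pieces stand in a row, and we use the Fano plane to replace
them by seven elements with fewer pieces.

\section{Proof of the classification theorem}
\label{s2}

We begin with the geometric setting. Take a directed arc subdivided into
edges, called the {\em root}. Choose a nonempty positive path, add a new
directed subdivided arc with the same endpoints, and span a cell between the
two. A directed $2$-complex $\TT$ obtained by repeating this operation,
possibly infinitely often, is a {\em rooted $2$-tree}. All paths in $\TT$
are assumed positive. A path is {\em full\/} if it has the same endpoints as
the root. The {\em independence graph\/} of $\TT$ has the edges of $\TT$ as
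its vertices, two being adjacent if some full path contains both. We use the
following results from \cite[Sections 7 and 8]{GS06a}.

\begin{description}
\item[(T1)] In a rooted $2$-tree, every path extends to a full path. Any two
paths with the same endpoints are the top and the bottom of a diagram. For
full paths, this diagram is unique up to dipoles.
\item[(T2)] Given $\pp$ and $w$, there is a rooted $2$-tree labelled over
$\pp$, the {\em universal $2$-cover}, whose root reads $w$ and which has the
following property. For a full path $q$, every diagram over $\pp$ whose top
reads the label of $q$ has a unique lift with top $q$. Cancelling dipoles
does not change the bottom of the lift.
\end{description}

For vertices of $\TT$, write $o\le o'$ if there is a path from $o$ to $o'$.
Adding an arc creates no closed path and does not change this relation on
the old vertices. So $\le$ is a partial order.

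\begin{lm}
\label{nocrown}
The relation $\le$ on the vertices of a rooted $2$-tree has no crowns.
\end{lm}

\begin{proof}
Well-order the vertices as follows: first the ends of the root, then the
inner vertices of the root and of each successive arc, from left to right.
Let $z$ be an inner vertex of one of these arcs, $z^-$ its left neighbour on
that arc, and $z^+$ the terminal vertex of the arc. Both $z^-$ and $z^+$ are
listed before $z$. For every $o$ listed before $z$ we have
\begin{equation}
\label{cov}
o\le z\iff o\le z^-,\qquad z\le o\iff z^+\le o.
\end{equation}

The $x_i$ in a crown are pairwise distinct, and so are the $y_j$. If
$x_i=y_j$ in a crown for $\le$, then both $x_{j-1}$ and $x_j$ lie below both
$y_i$ and $y_{i+1}$, which is impossible for $n\ge3$. So all $2n$ entries are
distinct. Choose a crown whose last listed entry $z$ is as early as possible.
Then $z$ is not an end of the root. Replace $z$ by $z^+$ if it is an $x_i$,
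and by $z^-$ if it is a $y_j$. By (\ref{cov}) we get a crown, contrary to the
choice of $z$.
\end{proof}

A spherical diagram is {\em simple\/} if it is nontrivial, none of its
positive powers contains a dipole, and it is not a sum of two diagrams. By a
{\em normal sum\/} we mean a sum of simple and trivial diagrams with no two
consecutive trivial summands. The next facts are proved in
\cite[Section 15]{GS97}; see also \cite[Section 2]{GS02}.

\begin{description}
\item[(D1)] Every spherical diagram equals $\Psi N\Psi\iv$ for some diagram
$\Psi$ and some normal sum $N$.
\item[(D2)] If $\Theta\iv(A_1+\cdots+A_m)\Theta=B_1+\cdots+B_n$ and both sums
are normal, then $m=n$ and $\Theta=\Theta_1+\cdots+\Theta_m$, where
$\Theta_i\iv A_i\Theta_i=B_i$ for all $i$.
\item[(D3)] The centralizer of a simple $(u,u)$-diagram in
${\cal D}(\pp,u)$ is cyclic.
\end{description}

Fix a diagram group $G=\dg$ and let $\TT$ be its universal $2$-cover. For a
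full path $q$, let $\Psi_q$ be the diagram over $\pp$ obtained by projecting
the diagram from the root to $q$. By (T1) and (T2), every diagram with top
$w$ equals $\Psi_q$ for exactly one $q$.

Let $r$ be a nonempty path with label $u$, and let $A$ be a $(u,u)$-diagram.
Extend $r$ to a full path $q=q'rq''$ and put
$$
g(r,A)=\Psi_q(\ve+A+\ve)\Psi_q\iv\in G,
$$
omitting a summand if the corresponding path is empty. For another extension
$\tilde q$ of $r$, property (T1) shows that $\Psi_q\iv\Psi_{\tilde q}$ has
the form $\Theta'+\ve+\Theta''$. So $g(r,A)$ does not depend on $q$.

We call $g=g(r,A)$ {\em prime\/} if $A$ is simple. In this case $\iota(g)$
and $\tau(g)$ denote the initial and terminal vertices of $r$. They depend
only on $g$. Indeed, suppose that $g(r,A)=g(\tilde r,\tilde A)$ with
$A,\tilde A$ simple, and extend $r,\tilde r$ to full paths $q,\tilde q$. By
(D2), the diagram $\Psi_q\iv\Psi_{\tilde q}$ is a sum in which one summand
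conjugates $A$ to $\tilde A$. Its lift has top $r$ and bottom $\tilde r$, so
these paths have the same endpoints.

For primes $g,h$, write $g\prec h$ if $\tau(g)\le\iota(h)$. This is a strict
partial order, and it has no crowns by Lemma~\ref{nocrown}.

\begin{lm}
\label{primes}
{\rm(a)} Comparable primes commute.

{\rm(b)} Let $g$ be prime. The primes that commute with $g$ and are not
comparable with it all lie in one cyclic subgroup containing $g$. They have
the same $\iota$ and $\tau$ as $g$.

{\rm(c)} Every $g\in G$ is a product of primes $g_1\prec\cdots\prec g_m$,
$m\ge0$, each of which commutes with the whole centralizer of $g$.
\end{lm}

\begin{proof}
(a) If $g(r,A)\prec g(\tilde r,B)$, then $r$ and $\tilde r$ are
non-overlapping subpaths of one full path. Use that path to compute both
elements.

(b) Let $g=g(r,A)$ and $q=q'rq''$, and let $h$ be a prime commuting with $g$.
By (D2),
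$$
h=\Psi_q(C_1+C_2+C_3)\Psi_q\iv,
$$
where the $C_i$ are spherical and $C_2$ commutes with $A$. Conjugate each
$C_i$ to a normal sum and add the results. After merging trivial summands we
get a normal sum conjugate to $h$. By (D2) it has exactly one simple summand.
Hence exactly one $C_i$ is nontrivial. Moreover, $\iota(h)$ and $\tau(h)$ lie
on a path with the same endpoints as $q'$, $r$ or $q''$, according as $i=1$,
$2$ or $3$.

If $i=1$ then $h\prec g$, and if $i=3$ then $g\prec h$. So if $h$ is not
comparable with $g$, then $h=g(r,C_2)$, and (D3) gives the cyclic subgroup.
In this case $\iota(g)\le\iota(h)$ and $\tau(h)\le\tau(g)$. Interchanging $g$
and $h$ gives the opposite inequalities.

(c) By (D1), $g=\Psi_qN\Psi_q\iv$ for a normal sum $N$. The simple summands
of $N$, with the corresponding subpaths of $q$, define the $g_i$. The last
assertion is (D2) with both sums equal to $N$.
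\end{proof}

We fix a decomposition as in (c) for each $g$, and call its factors the
{\em components\/} of $g$.

Let us also recall some standard properties of $A(\Gamma)$. It is
torsion-free. Killing any set of vertices defines a retraction. Hence
$\la X\ra\cap\la Y\ra=\la X\cap Y\ra$ for sets of vertices $X,Y$. The
centralizer of a vertex $v$ is $\la N(v)\ra$, where $N(v)$ consists of $v$
and its neighbours \cite{Ser}.

\begin{proof}[Proof of Theorem~\ref{th1}]
$1\Rightarrow2$. Let $A(\Gamma)=G$. For a vertex $v$, put
$$
W(v)=\{x\mid N(v)\subseteq N(x)\},\qquad E(v)=\{x\mid N(v)=N(x)\}.
$$
If $u\in N(v)$, then every $x\in W(u)$ commutes with every $y\in W(v)$.
Indeed, $v\in N(u)\subseteq N(x)$, so $x\in N(v)\subseteq N(y)$. In
particular, $\la W(v)\ra$ is free abelian with basis $W(v)$.

By Lemma~\ref{primes}(c), each component of $v$ lies in
$\bigcap_{u\in N(v)}\la N(u)\ra=\la W(v)\ra$. So the components of all the
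vertices in $E(v)$ generate a subgroup of $\la W(v)\ra$ containing
$\la E(v)\ra$. We can therefore choose $|E(v)|$ of these components whose
projections to $\la E(v)\ra$ are linearly independent. Index them by the
elements of $E(v)$. Doing this once for each class $E(v)$, we obtain a prime
$g_v\in\la W(v)\ra$ for every vertex $v$. It involves at least one letter of
$E(v)$.

If $u\in N(v)$, then $g_u$ and $g_v$ commute. Suppose that $u\notin N(v)$.
Choose letters $u'\in E(u)$ and $v'\in E(v)$ involved in $g_u$ and $g_v$
respectively. They are distinct and not adjacent, so $v'\notin W(u)$ and
$u'\notin W(v)$. The retraction onto the free group $\la u',v'\ra$ takes
$g_u$ and $g_v$ to nontrivial powers of $u'$ and $v'$. Thus $g_u$ and $g_v$
do not commute.

If $g_u$ and $g_v$ lie in one cyclic subgroup, then they involve the same
letters. So $E(u)$ meets $W(v)$ and $E(v)$ meets $W(u)$, which gives
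$N(u)=N(v)$. Linear independence now forces $u=v$. By Lemma~\ref{primes}(a)
and (b), distinct vertices $u,v$ are adjacent exactly when $g_u,g_v$ are
comparable. The restriction of $\prec$ to these primes is the required order.

\smallskip
$2\Rightarrow3$. Let $<$ be the given order on the vertex set $V$. Put
$D(v)=\{u\mid u<v\}$, and let $\LL$ consist of $V$ and all intersections of
sets $D(v)$. This is a lattice under inclusion with at least two elements.

We check that inclusion has no crowns on $\LL$. (This is a known property of
totally balanced matrices; we include the argument.) Suppose otherwise. Among
the crowns $X_1,\ldots,X_n$, $Y_1,\ldots,Y_n$ for inclusion with
$X_i\subseteq V$ and $Y_j\in\LL$, take one with $n$ minimal. Choose
$u\in X_1\setminus Y_3$. If $u\in Y_j$ for some $j$ with $4\le j\le n$, take
the least such $j$. Then $X_2,\ldots,X_{j-1},\{u\}$ and $Y_2,\ldots,Y_j$ form
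a shorter crown. So there is no such $j$, and $X_1$ can be replaced by
$\{u\}$. In this way we make every $X_i$ a singleton $\{u_i\}$.

Next choose $v$ with $Y_1\subseteq D(v)$ and $u_2\notin D(v)$. If
$u_j\in D(v)$ for some $j$ with $3\le j<n$, take the least such $j$. Then
$u_1,\ldots,u_j$ and $D(v),Y_2,\ldots,Y_j$ give a shorter crown. So $Y_1$ can
be replaced by $D(v)$. Treating every $Y_j$ in this way, we get a crown for
$<$, a contradiction.

By a theorem of Kelly and Rival \cite{KR}, a finite lattice without crowns is
{\em dismantlable}: its elements can be removed one at a time so that a
sublattice remains at each step. (Crowns in their sense are crowns in ours.)

Every dismantlable lattice $L$ with $|L|\ge2$ is the ordered vertex set of a
rooted $2$-tree. For $|L|=2$ take an edge. Otherwise let $z$ be the first
element removed, and take a rooted $2$-tree for $L\setminus\{z\}$ by
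induction. If $z$ is the least or the greatest element of $L$, prolong the
root by an edge. If not, let $z^-$ be the join of the elements less than $z$,
and $z^+$ the meet of the elements greater than $z$. Both belong to the
sublattice $L\setminus\{z\}$, so $z^-<z<z^+$. Attach a cell along a path from
$z^-$ to $z^+$, with $z$ as the only inner vertex of the new arc.

Apply this to $\LL$. For $v\in V$, let $D'(v)$ be the least member of $\LL$
containing $v$. By transitivity, $D(v)\subsetneq D'(v)$. Attach one more cell
for each $v$, whose new arc is a single edge $e_v$ from $D(v)$ to $D'(v)$.
Some full path passes through $e_u$ and later through $e_v$ if and only if
$D'(u)\subseteq D(v)$, that is, $u<v$. So the edges $e_v$ span a copy of
$\Gamma$ in the independence graph.

The remaining implications were explained in the Introduction.
\end{proof}

\section{Proof of the non-embedding theorem}

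We first prove a lemma about free groups. We write $a^b=b\iv ab$ and
$[a,b]=a\iv a^b$. Commuting nontrivial elements of a free group have a common
nontrivial power. This gives a test that we use several times:

\begin{description}
\item[(R)] Two nontrivial elements of a free group do not commute if some
homomorphism to a torsion-free group kills exactly one of them.
\end{description}

\begin{lm}
\label{row}
Let $a_1,\ldots,a_7$ be pairwise non-commuting elements of a free group
$\Phi$, and let $\phi\colon\Phi\to H$ be a homomorphism. Let
$h_1,\ldots,h_n\in H$, and give each index $1,\ldots,n$ one of the colours
$1,\ldots,7$. Suppose that $h_j$ and $h_l$ commute whenever $|j-l|\ge2$ or
$j,l$ have the same colour. Suppose also that each $\phi(a_i)$ is the product
of the $h_j$ of colour $i$. Then $\phi$ is not injective.
\end{lm}

\begin{proof}
We use induction on $n$. If $n=0$ then $\phi(a_1)=1$. Let $n>0$. If two
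consecutive indices have the same colour, we can replace the two elements by
their product and use the inductive assumption. So assume that consecutive
colours differ.

By the ping-pong lemma, $a_1^M,\ldots,a_7^M$ freely generate a free group for
large $M$. Replacing every $a_i$ and $h_j$ by its $M$th power, we may assume
that the $a_i$ form a basis of $\Phi$.

Regard the colours as the points of the Fano plane. This plane has seven
lines, each line has three points, and two lines have one common point. For a
line $L=\{i<j<k\}$, put $b_L=[[a_i,a_j],a_k]$. Killing the generators
outside $L$ fixes $b_L\ne1$ and kills every other $b_{L'}$. By (R), the seven
elements $b_L$ pairwise do not commute.

An {\em $L$-interval\/} is a maximal interval of indices whose colours lie in
$L$. Distinct $L$-intervals are separated by at least one index, so the
subgroups $H_I=\la h_j\mid j\in I\ra$ corresponding to them commute.
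Therefore
$$
\phi(b_L)=\prod_I h'_I,\qquad h'_I\in H_I,
$$
where $I$ runs over the $L$-intervals and $h'_I$ is the word $b_L$ evaluated
at the parts of the $\phi(a_i)$ indexed by $I$. We have $h'_I=1$ unless all
three colours of $L$ occur in $I$. If they do, call $I$ {\em complete}.

A complete interval has at least three indices and determines its line. Two
distinct complete intervals share at most one index. Indeed, they are
disjoint if they have the same line. If their lines differ, two consecutive
common indices would give two common points of the lines.

So we can list all the complete intervals as $I_1,\ldots,I_m$ with
$\max I_t\le\min I_{t+1}$. Clearly $m<n$. If $t'\ge t+2$, then an inner index
of $I_{t+1}$ lies strictly between $I_t$ and $I_{t'}$, so $h'_{I_t}$ and
$h'_{I_{t'}}$ commute. Colour $t$ by the line of $I_t$. The inductive
assumption now applies to the elements $b_L$ and the sequence
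$h'_{I_1},\ldots,h'_{I_m}$.
\end{proof}

Let $G$ again be a diagram group. Call two primes {\em equivalent\/} if they
commute and are not comparable. By Lemma~\ref{primes}(b), this is an
equivalence relation, and $\prec$ induces a strict partial order on the set
$\Pi$ of classes. Two elements of $\Pi$ {\em cross\/} if they are distinct
and incomparable. Thus two primes commute if and only if their classes do not
cross.

A subset of $\Pi$ is {\em connected\/} if the graph of the crossing relation
on it is connected. For $C\subseteq\Pi$, let $G_C$ be the subgroup generated
by the primes whose classes lie in $C$. If $C$ and $C'$ are distinct maximal
connected subsets of a set $U\subseteq\Pi$, then $G_C$ and $G_{C'}$ commute.
An inequality involving a set is understood to hold for all its elements.

\begin{lm}
\label{sep}
{\rm(a)} Let $C$ be connected, $|C|\ge2$. If $z\in\Pi$ crosses no element of
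$C$, then $z\prec C$ or $C\prec z$.

{\rm(b)} Consider a finite family of connected sets, each with at least two
elements. Suppose that each member $C$ has a marked element $\beta_C$ that
crosses no element of any other member. Then the family can be listed as
$C_1,\ldots,C_n$ so that
$$
C_j\prec\beta_{C_l}\quad\mbox{and}\quad\beta_{C_j}\prec C_l
\qquad\mbox{whenever } j<l.
$$
In particular, $C_j\prec C_l$ for $l\ge j+2$.
\end{lm}

\begin{proof}
(a) Every element of $C$ crosses another one, so $z\notin C$. The elements of
$C$ below $z$ do not cross those above $z$, so one of these two sets is empty.

(b) By (a), each marked element lies entirely above or entirely below each
other member. In particular, the marked elements are pairwise comparable.
List them in increasing order. If $l\ge j+2$, then
$C_j\prec\beta_{C_{j+1}}\prec C_l$.
\end{proof}

Now let $T=T(k,m)$. Denote its centre by $c$, and the vertices along the
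$i$th leg by $c=v_{i,0},v_{i,1},\ldots,v_{i,m}$. Two generators of
$A(\bar T)$ commute unless they are adjacent in $T$. Let $\Phi$ be the kernel
of the retraction that kills $c$. The group $A(\bar T)$ is an HNN extension
with stable letter $c$, and $\Phi$ meets all conjugates of the base
trivially. Hence $\Phi$ is free.

Fix a leg $i$ and a number $s$ with $2\le s\le m$, and write $v_j$ for
$v_{i,j}$. Put
$$
u_s=v_s,\qquad u_j=u_{j+1}^{\,v_j}\quad(s>j\ge0),\qquad
w_{i,s}=u_1\iv u_0=[u_1,c]\in\Phi.
$$
We have $u_j\notin\la v_{j+1},\ldots,v_s\ra$ for all $j$. This is clear for
$j=s$. If it fails for some $j<s$, then killing $v_j$ shows that
$u_j=u_{j+1}$. So $u_{j+1}$ commutes with $v_j$ and therefore lies in
$\la v_{j+2},\ldots,v_s\ra$. Thus it fails for $j+1$ too, and the claim
follows by descending induction. Taking $j=0$, we get $w_{i,s}\ne1$. Killing
the vertices other than $c$ on one leg and using (R), we see that $w_{i,s}$
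and $w_{i',s}$ do not commute for $i\ne i'$.

Let $\phi\colon A(\bar T)\to G$ be any homomorphism. For a vertex $v$, let
$S(v)\subseteq\Pi$ be the set of classes of the components of $\phi(v)$.
Applying Lemma~\ref{primes}(c) twice, we see that the components of commuting
elements commute. So the following holds.

\begin{description}
\item[(S)] If an element of $S(u)$ crosses an element of $S(v)$, then $u$ and
$v$ are adjacent in $T$.
\end{description}

Note that the sets $S(v)$ need not be disjoint. With $i$ and $s$ fixed as
above, define
$$
U_s=S(v_s),\qquad
U_j=\{z\in S(v_j)\mid z\mbox{ crosses an element of }U_{j+1}\}
\quad(s>j\ge0).
$$
A {\em cluster of type\/} $(i,s)$ is a maximal connected subset of
$U_0\cup\cdots\cup U_s$ that meets $U_0$. We regard the type as part of the
data of a cluster. Each element of $U_j$ starts a sequence of successive
crossings through $U_{j+1},\ldots,U_s$. So a cluster $C$ has at least two
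elements and meets $U_s$. Choose a {\em tip\/} $\beta_C\in C\cap U_s$. We
call $C$ {\em two-sided\/} if there are $p,p'\in C\cap S(c)$ with
$p\prec\beta_C\prec p'$.

\begin{lm}
\label{clusters}
{\rm(a)} We have $\phi(w_{i,s})=\prod_C w_C$, where $C$ runs over the
clusters of type $(i,s)$ and $w_C\in G_C$. The factors commute.

{\rm(b)} Let $C$ and $C'$ be distinct clusters of types $(i,s)$ and
$(i',s')$. If $i'\ne i$, or $s'=s$, or $s'\le s-2$, then $\beta_C$ crosses no
element of $C'$.

{\rm(c)} The same is true for $s'\ge s+2$, provided that $s\ge3$ and $C$ is
two-sided.
\end{lm}

\begin{proof}
(a) Let $\hat v_j$ be the product of the components of $\phi(v_j)$ whose
classes lie in $U_j$. Then $\hat v_s=\phi(v_s)$. For $j<s$, the omitted
components of $\phi(v_j)$ commute with $\hat v_{j+1}$ by the definition of
$U_j$. They commute with $\hat v_j$ and with $\hat v_l$, $l\ge j+2$, by (S).
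Descending induction gives
$\phi(u_j)=\hat v_s^{\,\hat v_{s-1}\cdots\hat v_j}$. So $\phi(w_{i,s})$ is
the word $w_{i,s}$ evaluated at $\hat v_0,\ldots,\hat v_s$.

The subgroups corresponding to the maximal connected subsets of
$U_0\cup\cdots\cup U_s$ commute with one another. So the word can be
evaluated in each of them separately. If such a subset misses $U_0$, then $c$
is replaced by $1$ and the value is $1$.

(b) If $i'\ne i$ or $s'\le s-2$, then $v_{i,s}$ is adjacent to none of
$v_{i',0},\ldots,v_{i',s'}$, and (S) applies. Otherwise the two types
coincide, and $C$, $C'$ are distinct maximal connected subsets of one set.

(c) By (b), we may assume that $i'=i$. Let $z\in C'$. There is a sequence
$z=z_j,z_{j+1},\ldots,z_{s'}$ in which $z_l\in S(v_l)$ and consecutive terms
cross. If $j\le1$, then $z$ does not cross $\beta_C$ by (S), since $s\ge3$.

Let $j\ge2$. As $s'\ge s+2$, the element $z_{s'}$ crosses nothing in $C$. By
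Lemma~\ref{sep}(a) and symmetry, we may assume that $C\prec z_{s'}$. Take
$p'\in C\cap S(c)$ with $\beta_C\prec p'$. Then $p'\prec z_{s'}$. Suppose
that $p'\prec z_{l+1}$, where $l\ge j$. By (S), $z_l$ does not cross $p'$. If
$z_l\preceq p'$, then $z_l\prec z_{l+1}$, although these two elements cross.
Hence $p'\prec z_l$. By descending induction, $\beta_C\prec p'\prec z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We show that $\phi$ is not injective on $\Phi$.

\smallskip
{\bf Case 1:} $T=T(7,2)$. The elements $w_{1,2},\ldots,w_{7,2}$ of $\Phi$
pairwise do not commute. By Lemma~\ref{clusters}(b), the clusters of the
types $(i,2)$, marked at their tips, satisfy the assumptions of
Lemma~\ref{sep}(b). List them as $C_1,\ldots,C_n$ accordingly. Put
$h_j=w_{C_j}$, and give $j$ colour $i$ if $C_j$ has type $(i,2)$. If
$l\ge j+2$, then $C_j\prec C_l$, so $h_j$ and $h_l$ commute.
Lemma~\ref{clusters}(a) supplies the other assumptions of Lemma~\ref{row},
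which completes this case.

\smallskip
{\bf Case 2:} $T=T(3,15)$. Here the seven colours are the numbers
$s=3,5,\ldots,15$. Put
$$
y_s=[[w_{1,s},w_{2,s}],w_{3,s}]\in\Phi.
$$
We know that $[w_{1,s},w_{2,s}]\ne1$. Killing $v_{3,1},\ldots,v_{3,15}$ fixes
this element and kills $w_{3,s}$, so $y_s\ne1$ by (R). Killing all $v_{i,j}$
with $j>s$ fixes $y_s$ and kills $y_{s'}$ for $s'>s$. So the seven elements
$y_s$ pairwise do not commute.

Take the union of all clusters of types $(1,s)$, $(2,s)$, $(3,s)$, and split
it into maximal connected subsets. Call such a subset an {\em $s$-block\/} if
it contains clusters of all three types. By Lemma~\ref{clusters}(a), we can
evaluate the commutator $y_s$ on each subset separately. The value is $1$ if
a type is missing. Hence
\begin{equation}
\label{blocks}
\phi(y_s)=\prod_B y_B,\qquad y_B\in G_B,
\end{equation}
where $B$ runs over the $s$-blocks and the factors commute.

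We claim that every $s$-block $B$ contains a two-sided cluster of some type
$(i,s)$. By Lemmas~\ref{clusters}(b) and \ref{sep}(b), the clusters that make
up $B$ can be listed as $C_1,\ldots,C_t$, where $t\ge3$, with the properties
stated in Lemma~\ref{sep}(b). Let $j<t$, and suppose that no element of $C_j$
crosses an element of $C_{j+1}$. Then there are no crossings between
$C_1\cup\cdots\cup C_j$ and $C_{j+1}\cup\cdots\cup C_t$. These two unions are
then disjoint, because each element of a cluster crosses another element of
that cluster. This contradicts the connectedness of $B$.

So some element of $C_j$ crosses some element of $C_{j+1}$. In particular,
the two clusters belong to different legs. By (S), one of the two crossing
elements lies in the set $U_0$ of its cluster's type, and the other lies in
the set $U_1$ of its cluster's type. The first is thus an element of $S(c)$
crossing an element of $U_1$ of the second type. So it lies in $U_0$ of the
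second type too, and hence in the second cluster. We have shown that
$$
C_j\cap C_{j+1}\cap S(c)\ne\emptyset.
$$
Take $p$ in this set for $j=1$ and $p'$ in this set for $j=2$. Both lie in
$C_2$. Since $p\in C_1$ and $p'\in C_3$, we have
$p\prec\beta_{C_2}\prec p'$. Thus $C_2$ is two-sided, as claimed.

Mark $B$ at $\beta_B=\beta_{C_2}$. This element crosses nothing in another
$s$-block, because distinct $s$-blocks are maximal connected subsets of one
set. It crosses nothing in an $s'$-block with $s'\ne s$, by
Lemma~\ref{clusters}(b) and (c), because $|s-s'|\ge2$ and $s\ge3$. So
Lemma~\ref{sep}(b) applies to the family of all blocks. List them as
$B_1,\ldots,B_n$, put $h_j=y_{B_j}$, and give $j$ colour $s$ if $B_j$ is an
$s$-block. Then $h_j$ and $h_l$ commute for $|j-l|\ge2$. By (\ref{blocks})
and Lemma~\ref{row}, $\phi$ is not injective.
\end{proof}

\begin{rk}
Condition 2 of Theorem~\ref{th1} can be checked by a finite search. So it is
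decidable whether $A(\Gamma)$ is a diagram group. We do not have a similar
description of the graphs for which $A(\Gamma)$ embeds into a diagram group,
and we do not claim that the numbers $7$ and $15$ are optimal.
Theorem~\ref{th2} does show that such graphs are rare. Almost every finite
graph contains the complement of $T(7,2)$ as an induced subgraph, so almost
no right-angled Artin group embeds into a diagram group. Also, if $T$ is a
tree and $A(\bar T)$ embeds into a diagram group, then every vertex of $T$ is
within distance $14$ of any longest path of $T$, since otherwise $T$ would
contain $T(3,15)$.
\end{rk}

\end{document}
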